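\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\norm}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\leg}[1]{\left(\frac{#1}{k}\right)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
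\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Root numbers and non-abelian inertia]{On the root numbers of abelian varieties with real multiplication and non-abelian inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a $p$-adic field, the root number of a $g$-dimensional abelian variety with real multiplication is the $g$-th power of a finer sign. For potentially good reduction, Melninkas computed this sign when $p\neq2$ and the image of inertia is abelian. We remove both hypotheses. For odd $p$ we also express the root number through a Tamagawa number and an index of Lie algebras of N\'eron models. For $p=2$ we show that such invariants do not determine the finer sign.
\end{abstract}

\maketitle

\section*{Introduction}

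The parity of the Mordell--Weil rank of an abelian variety over a number field is expected to be given by a product of local root numbers. Suppose that the variety has dimension $g$ and is acted on by a totally real field $F$ of degree $g$. Its rank is then a multiple of $g$, so the prediction is empty for even $g$. The quantity of interest is the rank over $F$. Its parity should be governed by finer local signs, attached to the two-dimensional pieces of the Tate module. For modular varieties these are the Atkin--Lehner signs of a Hilbert newform.

For elliptic curves, local root numbers were computed by Rohrlich \cite{Roh} in residue characteristic $p\geq5$ and by Kobayashi \cite{Kob} for $p=3$. The case $p=2$ was treated by the Dokchitsers \cite{DD08} and by Imai \cite{Ima}, and \cite{DD11} gives a formula for all $p$ in terms of Tamagawa numbers and Hilbert symbols. In higher dimension, Bisatt \cite{Bis19} settled the tame case. Certain wildly ramified hyperelliptic Jacobians are studied in \cite{Bis22} and \cite{Mel21}.

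For real multiplication, Melninkas \cite{Mel} proved that the reduction is potentially good or potentially totally toric, and determined the finer sign in the second case. In the first case he determined it under two hypotheses: that $p\neq2$, and that inertia acts through an abelian quotient. We compute the sign in all the remaining cases.

\subsection{The setup and results}
Let $K/\Q_p$ be a finite extension with residue field $k$ of order $q=p^f$. Let $A/K$ be an abelian variety of dimension $g$ with real multiplication (RM) by $F$. This means that $F\subset\End_K(A)\otimes\Q$ is a field of degree $g$ fixed by the Rosati involution of some polarization, which need not be principal. For $\ell\ne p$, let $\rho_\ell$ be the Galois representation on $H^1(A_{\overline K},\Q_\ell)$. The associated complex Weil--Deligne representation is a sum of two-dimensional representations $\rho_\iota$, indexed by the embeddings $\iota\colon F\hookrightarrow\CC$. They have a common conductor $a=a(A/K)/g$ and a common root number $w(\iota A/K)=\pm1$, so that
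\[w(A/K)=w(\iota A/K)^g.\]

The arguments of \cite{Mel} for toric reduction and for abelian inertia extend easily to $p=2$, see \ref{subs:RM} and Prop.~\ref{prop:abelian}. In the next three theorems we therefore suppose that \emph{$A/K$ has potentially good reduction and $\rho_\ell(I_K)$ is non-abelian}.

If $p\neq2$, then $\rho_\ell(I_K)$ has order $4p^r$ with $r\geq1$. There is a unique quadratic extension $L/K$ over which $\rho_\ell$ is abelian. There is also a unique dihedral extension $M/K$ of degree $2p^r$ containing $L$ over which $\rho_\ell$ is tame, and it is totally ramified (see \ref{subs:odd}). The conductor $a$ is odd, so an unramified quadratic twist changes the sign, and any formula must involve Frobenius.

\begin{thm}[{Thm.~\ref{thm:odd}}]\label{thm:A}
Let $p\neq2$. Let $\sigma$ be an element of wild inertia such that $\rho_\ell(\sigma)$ has order $p$. For a uniformizer $\pi$ of $M$, put $\alpha=1-\sigma(\pi)/\pi$ and $t=v_M(\alpha)$. Then $t$ is odd, $A$ has good reduction over $M(\sqrt\alpha)$, and a geometric Frobenius $\varphi$ of this field satisfies
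\[\rho_\ell(\varphi)=w(\iota A/K)\leg{(-1)^{r+(t-1)/2}\,2}\sum_{x\in k}\rho_\ell(\sigma)^{\tr(x^2)},\]
where $\tr\colon k\to\F_p$ is the trace and $\leg{\cdot}$ is the Legendre symbol.
\end{thm}

Let now $p=2$. After at most a cubic base change, whose effect on the sign is given in Prop.~\ref{prop:cubic}, the representation $\rho_\ell$ is abelian over a ramified quadratic extension $L/K$. Let $\eta$ be the corresponding quadratic character of $K^\times$, let $d$ be its conductor, and let $\theta_L\colon L^\times\to W_L^{\rm ab}$ be the reciprocity map. We call $x\in L$ \emph{critical} if $\Tr_{L/K}x=1$, $v_L(x)=2d-a$, and
\[\rho_\ell(\theta_L(1+y))=\eta\big(1+\Tr_{L/K}(xy)\big)\qquad\text{for all }y\in\m_L^{a-2d+1}.\]
The last condition is a linear system over $\F_2$ in $f(d-1)\leq2[K:\Q_2]$ unknowns, however large $a$ and $g$ may be.

\begin{thm}[{Thm.~\ref{thm:two}}]\label{thm:B}
Let $p=2$. The critical elements form one class modulo $1+\m_L^d$ if $a$ is even, and $q$ classes if $a$ is odd. Summing over critical representatives of these classes, we have
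\[\sum_x\rho_\ell(\theta_L(x))=w(\iota A/K)\,\eta(-1)\,q^{\,d-\lfloor a/2\rfloor}.\]
\end{thm}

These results determine $w(\iota A/K)$ for every $A/K$ with RM. One may further ask for a formula involving only numerical invariants of $A$, like those of \cite{Mel}. For finite extensions $E'/E/K$, let $\mathcal A_E$ be the N\'eron model of $A/E$, let $\Phi_E$ be its component group, and put
\[Q(E'/E)=\Lie\mathcal A_{E'}\big/\big(\Lie\mathcal A_E\otimes_{\OO_E}\OO_{E'}\big).\]
After an isogeny we may suppose that $\OO_F\subset\End_K(A)$. For a prime $\p$ of $F$, we write $\len_\p$ for the length of the $\p$-primary part of a finite $\OO_F$-module.

\begin{thm}[{see \ref{subs:proofC}}]\label{thm:C}
Let $p\neq2$ and $\OO_F\subset\End_K(A)$. Let $\p\mid p$ be a prime of $F$ of ramification index $e_\p$. Then $h_\p=2e_\p/(p-1)$ is an integer, and
\[w(\iota A/K)^{h_\p}=\leg{(-1)^{r+1}2}^{h_\p}(-1)^{\len_\p\Phi_L(k)+\len_\p Q(M/L)}.\]
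If $p\equiv1\bmod4$, then $w(A/K)=1$. If $p\equiv3\bmod4$, then
\[w(A/K)=\leg{(-1)^{r+1}2}^{g}(-1)^{v_p(c(A/L))+v_p(|Q(M/L)|)},\]
where $c(A/L)=|\Phi_L(k)|$ is the Tamagawa number.
\end{thm}

For $p=2$ the finer sign admits no such formula.

\begin{thm}[{see \ref{subs:proofD}}]\label{thm:D}
There are abelian surfaces $A$ and $A'$ over $\Q_2$, with RM by $\Z[\sqrt2]$ and with $w(\iota A/\Q_2)=-w(\iota A'/\Q_2)$, that have isomorphic inertia representations and, for all finite extensions $E'/E/\Q_2$, isomorphic Galois modules $\Phi_E$ and isomorphic modules $Q(E'/E)$.
\end{thm}

\begin{rem}
Thm.~\ref{thm:C} always gives $w(A/K)$, but it gives $w(\iota A/K)$ only if some $h_\p$ is odd. When all $h_\p$ are even, the sign is given by Thm.~\ref{thm:A}, and we do not know whether $\Phi$ and $Q$ determine it.
\end{rem}

\begin{rem}
The proof of Thm.~\ref{thm:A} extends the method of \cite{Kob}, which is also used in \cite{Mel21}. Related computations of $\epsilon$-factors are in \cite{Hen} and, over $\Q_p$, in \cite{BKNO}.

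Thm.~\ref{thm:B} combines integration along $K^\times$, familiar from the theorem of Fr\"ohlich--Queyrut \cite{FQ}, with the stationary phase method of Lamprecht and Tate \cite{Tat77}. Biswas \cite{Bsw} applied the latter method to the same characters. The value stated in \cite[Thm.~1.2]{Bsw} presupposes an additive character adapted to the multiplicative one. For a fixed additive character the sign is not a function of the conductor, see Example~(2) below.

The proof of Thm.~\ref{thm:C} adapts the global-to-local method of \cite{DD11} and rests on Nekov\'a\v r's parity theorem \cite{Nek}. For $g=1$ compare \cite{DD11} and \cite{MelT}. Parity in dihedral extensions was also studied by Mazur--Rubin \cite{MR}.
\end{rem}

\subsection{Examples}
\begin{enumerate}
\item For $y^2+y=x^3$ over $\Q_3$ we have $L=\Q_3(\sqrt{-3})$, $M=L(\sqrt[3]2)$, and $r=1$. The curve has type IV over $L$, and $c(A/L)=|Q(M/L)|=3$. Thm.~\ref{thm:C} gives $w=-1$, in accordance with its rank $0$ over $\Q$.
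\item For $y^2=x^3\mp2x$ over $\Q_2$ we have $L=\Q_2(i)$, $d=2$, and $a=8$. The element $x_0=(2+i)/4$ is critical by Cor.~\ref{cor:Q2}. The Hecke character of the curve takes the value $\mp(2+i)$ at the prime $(2+i)$, so $\rho_\ell(\theta_L(x_0))=\mp\frac14$. Thm.~\ref{thm:B} gives $w=\pm1$, in accordance with the ranks $1$ and $0$ over $\Q$.
\end{enumerate}

\subsection{The structure of the paper}
Section~\ref{sect:red} reduces the problem to representations induced from a ramified quadratic extension. These are treated in Section~\ref{sect:odd} for odd $p$ and in Section~\ref{sect:two} for $p=2$, by local arguments. Theorems~\ref{thm:C} and \ref{thm:D} are proved in Section~\ref{sect:neron}. In Section~\ref{sect:general} we deduce the finer sign of an arbitrary abelian variety, relative to a totally real field of any degree.

\subsection{Notation and conventions}
For a $p$-adic field $E$ we write $v_E$, $\OO_E$, $\m_E$ for the normalized valuation, the ring of integers, and its maximal ideal. We put $U_E^0=\OO_E^\times$ and $U^j_E=1+\m_E^j$. The Galois, Weil, and inertia groups are $\Gamma_E\supset W_E\supset I_E$. The map $\theta_E$ sends uniformizers to geometric Frobenius elements, and we use it to identify characters of $W_E$ and of $E^\times$. For an additive character $\psi$ of $K$ and a finite extension $E/K$, we put $\psi_E=\psi\circ\Tr_{E/K}$. We say that $\psi$ has level zero if the largest fractional ideal in its kernel is $\OO_K$. The \emph{phase} of $z\in\CC^\times$ is $z/|z|$.

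\section{Reduction to ramified induced representations}\label{sect:red}

\subsection{Root numbers}\label{subs:rootn}
The root number $w(V,\psi)$ of a Weil representation is the phase of its $\epsilon$-factor \cite{Del}. We use the following standard properties, see \cite[1.18--1.21]{Mel}. It is multiplicative in $V$, and $w(V,\psi)w(V^*,\psi)=\det V(-1)$. For a ramified character $\chi$ of $K^\times$, it is the phase of $\int\chi^{-1}(z)\psi(z)\,dz$, taken over the unique set $\{v_K(z)=j\}$ on which this integral is nonzero.

If $V$ is symplectic, then $w(V)=\pm1$ is independent of $\psi$, and the unramified quadratic twist multiplies it by $(-1)^{a(V)}$. For a finite extension $E/K$ and $\phi\colon W_E\to\SL_2(\CC)$, inductivity in degree zero gives
\begin{equation}\label{eq:ind2}
w(\Ind_E^K\phi)=w(\phi)\cdot\det(\Ind_E^K\one)(-1).
\end{equation}
If $L/K$ is quadratic with character $\eta$, then $\det\Ind_L^K\chi=\eta\cdot\chi|_{K^\times}$ and
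\begin{equation}\label{eq:ind1}
w(\Ind_L^K\chi,\psi)=w(\eta,\psi)\,w(\chi,\psi_L).
\end{equation}

\subsection{Real multiplication}\label{subs:RM}
If $A/K$ has RM and does not have potentially good reduction, then $\rho_\iota$ is, up to a Tate twist, the twist of the special representation by a character $\mu$ with $\mu^2=1$. Its root number is $-1$ if $\mu=\one$ and $\mu(-1)$ otherwise. This is shown for every $p$ in the proof of \cite[Thm.~5.3]{Mel}.

If the reduction is potentially good, then the $\rho_\iota$ are semisimple Weil representations with traces in $\iota(F)$. They are conjugate under $\operatorname{Aut}(\CC)$, they have the same root number, and $\rho_\iota(\frac12)$ has trivial determinant \cite[3.3--3.5]{Mel}. By the argument of \cite[Thm.~3]{ST} they do not depend on $\ell$.

Until the end of Section~\ref{sect:two}, we let $\rho\colon W_K\to\SL_2(\CC)$ be any semisimple Weil representation, of conductor $a$. For $\rho=\rho_\iota(\frac12)$ we have $w(\rho)=w(\iota A/K)$.

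\begin{prop}\label{prop:abelian}
Suppose that $\rho(I_K)$ is abelian.
\begin{enumerate}
\item If $\rho(W_K)$ is abelian, then $\rho=\chi\oplus\chi^{-1}$ and $w(\rho)=\chi(-1)$.
\item Otherwise $\rho=\Ind_L^K\chi$, where $L=K(\sqrt D)$ is unramified and $D\in\OO_K^\times$, and $w(\rho)=(-1)^{a/2}\chi(\sqrt D)$.
\end{enumerate}
\end{prop}

\begin{proof}
This is the argument of \cite[\S4]{Mel} and \cite[Prop.~4]{DD08}. Part (1) follows from \ref{subs:rootn}. In (2) the group $\rho(I_K)$ is not central, so it has two eigenlines, which Frobenius exchanges. Thus $\rho=\Ind_L^K\chi$ and $a=2a(\chi)$. The unramified quadratic twist $\chi'$ of $\chi$ is trivial on $K^\times$, so $w(\chi',\psi_L)=\chi'(\sqrt D)=\chi(\sqrt D)$ by \cite[Thm.~3]{FQ}. For $\psi$ of level zero we have $w(\eta,\psi)=1$ and $w(\chi,\psi_L)=(-1)^{a(\chi)}w(\chi',\psi_L)$. We conclude by \eqref{eq:ind1}.
\end{proof}

The next reduction is well known for elliptic curves, see \cite{DD08}.

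\begin{prop}\label{prop:cubic}
Suppose that $\rho(I_K)$ is non-abelian. Then $G=\rho(W_K)$ is finite, and one of the following holds.
\begin{enumerate}
\item $\rho=\Ind_L^K\chi$, where $L/K$ is ramified quadratic and $\chi|_{K^\times}=\eta$.
\item $p=2$, a Sylow $2$-subgroup of $G$ cuts out a cubic extension $K_3/K$, and $\rho_3=\rho|_{W_{K_3}}$ has non-abelian inertia image and satisfies \textup{(1)}. Moreover, $w(\rho)=w(\rho_3)$ if $K_3/K$ is Galois, and $w(\rho)=(-1)^aw(\rho_3)$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
A power of Frobenius centralizes the irreducible finite group $\rho(I_K)$, hence acts as $\pm1$. So $G$ is a finite, solvable, non-abelian subgroup of $\SL_2(\CC)$. If it is dicyclic, then $\rho$ is induced from a quadratic extension, which is ramified because $\rho(I_K)$ is non-abelian.

Otherwise $G$ is binary tetrahedral or binary octahedral, and $p=2$ by \cite[(2.2.5.3)]{Tat79}. Its Sylow $2$-subgroups are dicyclic of index $3$. They contain the normal quaternion subgroup of order $8$, which lies in $[G,G]\subset\rho(I_K)$. This proves the assertions about $\rho_3$.

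Write $\Ind_{K_3}^K\one=\one\oplus\tau$. The representation $\tau$ is tame, and $\nu=\det\tau$ is unramified. It is trivial exactly when $K_3/K$ is Galois. By \eqref{eq:ind2} we have $w(\rho_3)=w(\rho)w(\rho\otimes\tau)$. The representations $\rho\otimes\tau$ and $\rho\otimes(\one\oplus\nu)$ have no wild inertia invariants and have conductor $2a$. For $\psi$ of level zero and the self-dual measure, their $\epsilon$-factors are therefore $\pm q^a$. They have the same semisimplified reduction modulo a prime above $3$. By Deligne's theorem \cite[Thm.~6.5]{Del}, two such representations without inertia invariants have congruent $\epsilon$-factors. Hence $w(\rho\otimes\tau)=w(\rho)w(\rho\otimes\nu)$, which is $1$ or $(-1)^a$ as claimed.
\end{proof}

\begin{lem}[{cf.\ \cite[Thm.~1.1]{Bsw}}]\label{lem:cond}
Let $L/K$ be ramified quadratic, let $d=a(\eta)$, and let $\chi|_{K^\times}=\eta$. Then $n=a(\chi)$ equals $2d-1$, or is even and at least $2d$.
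\end{lem}

\begin{proof}
Since $U_L^n\cap K=U_K^{\lceil n/2\rceil}$, we have $n\geq2d-1$. If $n=2m+1$, then $U_L^{n-1}=U_K^mU_L^n$, so $\eta$ is nontrivial on $U_K^m$ and $m\leq d-1$.
\end{proof}

\section{Odd residue characteristic}\label{sect:odd}

\subsection{The setup}\label{subs:odd}
Let $p\neq2$ and let $\rho(I_K)$ be non-abelian, so that $\rho=\Ind_L^K\chi$ as in Prop.~\ref{prop:cubic}.(1). We denote the conjugation of $L/K$ by $z\mapsto\bar z$. Since $\chi$ is trivial on norms, $\chi(\bar z)=\chi(z)^{-1}$. Write $\chi=\chi_{\rm t}\chi_{\rm w}$, where $\chi_{\rm w}$ has order $p^r$ and $\chi_{\rm t}$ has order prime to $p$. Then $\chi_{\rm t}$ is tame and extends $\eta$, while $\chi_{\rm w}$ is trivial on $K^\times$. We have $r\geq1$ because $\rho$ is not tame.

Choose a uniformizer $\varpi_L$ with $\bar\varpi_L=-\varpi_L$. Since $\varpi_L^2=-\norm_{L/K}\varpi_L$, we get $\chi_{\rm w}(\varpi_L)=1$ and $\chi_{\rm t}(\varpi_L)^2=\leg{-1}$. On $\OO_L^\times=\OO_K^\times U_L^1$ the character $\chi_{\rm t}$ is the Legendre symbol. It follows that $|\rho(I_K)|=4p^r$, and that $\chi_{\rm w}$ cuts out a totally ramified dihedral extension $M/K$ of degree $2p^r$. By Lemma~\ref{lem:cond}, $a(\chi)$ is even, so $a=a(\chi)+1$ is odd.

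The group $\rho(W_L)$ is the centralizer of the image of wild inertia, so it is the only abelian subgroup of index $2$. A dihedral extension of degree $2p^r$ containing $L$ is cut out by a character $\xi$ of $L^\times/K^\times$ of order $p^r$. If $\rho$ is tame over it, then $\chi_{\rm w}$ agrees with a power of $\xi$ on units, hence everywhere. Thus $L$ and $M$ are characterized as in the introduction, and for $\rho=\rho_\iota(\frac12)$ they do not depend on $\iota$.

\begin{lem}\label{lem:gauge}
Let $c\in L^\times$ satisfy $\chi(1+y)=\psi_L(cy)$ for all $y\in\m_L^{a(\chi)-1}$. Then $w(\rho)=w(\eta,\psi)\,\chi_{\rm t}(c)^{-1}$.
\end{lem}

\begin{proof}
Write $a(\chi)=2m$. The hypothesis determines $c$ modulo $U_L^1$, so we may suppose that it holds for all $y\in\m_L^m$. The elements with this property form a coset of a fractional ideal, which is stable under $c\mapsto-\bar c$. Replacing $c$ by $(c-\bar c)/2$, we may suppose that $\bar c=-c$. In the integral defining $w(\chi,\psi_L)$, every coset of $U_L^m$ other than $cU_L^m$ contributes zero. Hence $w(\chi,\psi_L)=\chi(c)^{-1}\psi_L(c)$. Now $\psi_L(c)=1$, and $\chi_{\rm w}(c)=1$ because $c^2\in K$. We conclude by \eqref{eq:ind1}.
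\end{proof}

The following reciprocity law is classical. We include a proof because its sign matters.

\begin{lem}\label{lem:recip}
Let $M/L$ be totally ramified and cyclic of degree $p$, with generator $\sigma$. Let $\pi$ be a uniformizer of $M$, and put $\beta=\sigma(\pi)/\pi-1$, $t=v_M(\beta)$, and $\delta=\norm_{M/L}\beta$. Then $M/L$ has conductor $t+1$, and $\theta_L(1+\delta x)$ acts on $M$ as $\sigma^{\tr(x\bmod\m_L)}$ for all $x\in\OO_L$.
\end{lem}

\begin{proof}
Let $\breve L$ and $\breve M$ be the completed maximal unramified extensions. By \cite[V, \S3]{Ser}, the conductor is $t+1$, the norm maps $U^{t+1}_{\breve M}$ into $U_{\breve L}^{t+1}$, and
\[\norm(1+y\beta)\equiv1+y\Tr\beta+y^p\delta\bmod\m_{\breve L}^{t+1}\qquad(y\in\OO_{\breve L}).\]
Taking $y=1$ shows that $\Tr\beta\equiv-\delta$, so the right side is congruent to $1+(y^p-y)\delta$. In particular, $1+\delta x$ is a norm from $M$ if the residue of $x$ has trace zero.

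Let $\mathrm{Fr}$ be the arithmetic Frobenius of $\breve M/M$, and choose $b\in U^t_{\breve M}$ with $\mathrm{Fr}(b)/b=\sigma(\pi)/\pi$. Then $\norm b\in L$. With our normalization, Dwork's theorem \cite[XIII, \S5]{Ser} says that $\theta_L(\norm b)$ acts as $\sigma$. If $b\equiv1+y\beta$ modulo $\m_{\breve M}^{t+1}$, then $y^q-y\equiv1$. So the residue of $y^p-y$ lies in $k$ and has trace $1$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:odd}
Let $\sigma$ be an element of wild inertia with $\rho(\sigma)$ of order $p$. Put $\alpha=1-\sigma(\pi)/\pi$ for a uniformizer $\pi$ of $M$, and $t=v_M(\alpha)$. Then $t$ is odd, $\rho$ is unramified over $M'=M(\sqrt\alpha)$, and a geometric Frobenius $\varphi$ of $M'$ satisfies
\[\sqrt q\,\rho(\varphi)=w(\rho)\leg{(-1)^{r+(t-1)/2}\,2}\sum_{x\in k}\rho(\sigma)^{\tr(x^2)}.\]
\end{thm}

\begin{proof}
We first reduce to $r=1$. Let $K_1\subset M$ be the field fixed by $\sigma$ and by a reflection. Then $\Ind_{K_1}^K\one=\one\oplus\bigoplus\Ind_L^K\xi$, the sum being over the $(p^{r-1}-1)/2$ pairs $\xi^{\pm1}$ of nontrivial powers of $\chi_{\rm w}^p$. Each $\xi$ is trivial on $U_L^{a(\chi)-1}$. By Lemma~\ref{lem:gauge}, both summands of
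\[\rho\otimes\Ind_L^K\xi=\Ind_L^K(\chi\xi)\oplus\Ind_L^K(\chi\xi^{-1})\]
have root number $w(\rho)$. Now \eqref{eq:ind2} gives
\[w(\rho|_{W_{K_1}})=w(\rho)\leg{-1}^{(p^{r-1}-1)/2}=w(\rho)\leg{-1}^{r-1}.\]
Passing to $K_1$ replaces $r$ by $1$ and does not change $M$, $\sigma$, or $k$. So we may suppose that $r=1$.

Let $\zeta=\chi(\sigma)$, and choose $\psi$ with $\psi(x)=\zeta^{\tr(x\bmod\m_K)}$ on $\OO_K$. The Gauss sum $\mathfrak g=\sum_{x\in k}\zeta^{\tr(x^2)}$ satisfies $\mathfrak g^2=\leg{-1}q$ and $w(\eta,\psi)=\mathfrak g/\sqrt q$. By Lemma~\ref{lem:recip} we have $a(\chi)=t+1$, so $t$ is odd. With $\delta=\norm_{M/L}(-\alpha)$, the same lemma gives $\chi(1+\delta x)=\psi_L(x/2)$ for $x\in\OO_L$. We may thus take $c=1/(2\delta)$ in Lemma~\ref{lem:gauge}. Since $\chi_{\rm w}(\delta)=1$, we obtain
\[w(\rho)=\frac{\mathfrak g}{\sqrt q}\leg{2}\chi(\delta).\]

The extension $M'/M$ is ramified, so $\chi\circ\norm_{M'/L}=\chi_{\rm t}\circ\norm_{M'/L}$ is unramified, and $\chi(\varphi)^2=\leg{-1}$. The element $\sqrt\alpha\in M'$ has valuation $t$ and norm $\delta$. Hence $\chi(\delta)=\chi(\varphi)^t=\leg{-1}^{(t-1)/2}\chi(\varphi)$, and
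\[\sqrt q\,\chi(\varphi)=w(\rho)\leg{2}\leg{-1}^{1+(t-1)/2}\mathfrak g.\]
This is the asserted identity on the $\chi$-eigenline of $W_L$. The same argument applies to $\chi^{-1}$.
\end{proof}

Applying this to every $\rho_\iota(\frac12)$ proves Thm.~\ref{thm:A}.

\section{Residue characteristic two}\label{sect:two}

\subsection{The setup}
Let $p=2$ and let $\rho=\Ind_L^K\chi$ be as in Prop.~\ref{prop:cubic}.(1). Put $d=a(\eta)$ and $n=a(\chi)=a-d$, so that $2\leq d\leq2v_K(2)+1$. We write $\Tr$ for $\Tr_{L/K}$. The different of $L/K$ is $\m_L^d$, so
\[\Tr\m_L^j=\m_K^{\lfloor(j+d)/2\rfloor}.\]
The line $L^0=\ker\Tr$ is spanned by the difference of a uniformizer and its conjugate. The valuations of its nonzero elements are therefore the integers congruent to $d$ modulo $2$. Let
\begin{align*}
X&=\{x\in L:\Tr x=1,\ v_L(x)=d-n\},\\
C&=\{x\in X:\chi(1+y)=\eta(1+\Tr(xy))\text{ for all }y\in\m_L^{n-d+1}\}.
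\end{align*}
Both sides of the last equation are additive characters of $y$, because $2(n-d+1)\geq n$ and $\Tr(xy)\in\Tr\m_L=\m_K^{\lceil d/2\rceil}$.

\begin{thm}\label{thm:two}
The set $C$ is nonempty, and $C=X\cap xU_L^{d-1}$ for any $x\in C$. It consists of one class modulo $U_L^d$ if $a$ is even, and of $q$ classes if $a$ is odd. The character $\chi$ is constant on each of these classes, and the sum over the classes is
\[\sum_x\chi(x)=w(\rho)\,\eta(-1)\,q^{a/2-\lfloor a/2\rfloor}.\]
\end{thm}

\begin{proof}
\emph{Step 1: integration along $K^\times$.} Let $\psi$ have level zero. We give volume $1$ to $\OO_L$, to $\OO_K$, and to $L^0\cap\m_L^d$, and we transport the last measure to the line $\Tr x=1$. In the coordinates $z=ux$, with $u\in K^\times$ and $\Tr x=1$, we then have $dz=|u|\,du\,dx$. We substitute this in
\[q^{n/2+d}\,w(\chi,\psi_L)=\int_{v_L(z)=-n-d}\chi^{-1}(z)\,\psi(\Tr z)\,dz.\]
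For fixed $x$ the valuation of $u$ is fixed. The integral $\int\eta(u)\psi(u)|u|\,du$ vanishes unless this valuation is $-d$, that is, unless $x\in X$. In that case it equals $q^{3d/2}w(\eta,\psi)$. Using \eqref{eq:ind1} and $w(\eta,\psi)^2=\eta(-1)$, we get
\begin{equation}\label{eq:line}
\int_X\chi^{-1}(x)\,dx=w(\rho)\,\eta(-1)\,q^{(n-d)/2}.
\end{equation}

\emph{Step 2: only $C$ contributes.} The set $Z=\OO_K^\times X$ consists of the elements of valuation $d-n$ whose trace is a unit. It is stable under translation by $\m_L$. The function $\Theta(z)=\chi(z)\eta(\Tr z)$ on $Z$ is invariant under $\OO_K^\times$ and equals $\chi$ on $X$. For $z=ux\in Z$ we have $z+\m_L=z(1+\m_L^{n-d+1})$ and
\[\Theta(z(1+y))=\Theta(z)\,\chi(1+y)\,\eta(1+\Tr(xy))\qquad(y\in\m_L^{n-d+1}).\]
So $\Theta$ is constant on $z+\m_L$ if $x\in C$, and $\Theta^{-1}$ has integral zero over $z+\m_L$ otherwise. Thus $\Theta^{-1}$ has the same integral over $Z$ as over $\OO_K^\times C$, and we may replace $X$ by $C$ in \eqref{eq:line}. In particular, $C$ is nonempty.

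\emph{Step 3: the shape of $C$.} Let $x\in C$. An element $x'\in X$ lies in $C$ if and only if the ideal $\Tr((x'-x)\m_L^{n-d+1})$ is contained in $\m_K^d$. This means that $v_L(x'-x)\geq2d-n-1$. Hence
\[C=x+(L^0\cap\m_L^{2d-n-1})=X\cap xU_L^{d-1}.\]
The classes of $C$ modulo $U_L^d$ are the cosets of $L^0\cap\m_L^{2d-n}$. Each has volume $q^{\lfloor(n-d)/2\rfloor}$. There are $q$ of them if $2d-n-1\equiv d\bmod2$, that is, if $a$ is odd, and there is one otherwise.

\emph{Step 4: constancy on classes.} Let $x\in C$ and $b\in L^0\cap\m_L^{2d-n}$. To prove that $\chi(x+b)=\chi(x)$, it suffices by Step 2 to show that $x+b\in\OO_K^\times(x+\m_L)$. This is clear if $b\in\m_L$, so suppose that $v_L(b)\leq0$. Then $n\geq2d$, and $n$ is even by Lemma~\ref{lem:cond}. So $v_L(b/x)$ is even and at least $d$. Choose $z_0\in\m_L$ with $v_K(\Tr z_0)=\lceil d/2\rceil$. Then $v_L(x\Tr z_0)\leq v_L(b)\leq0$, so the element $z_0-x\Tr z_0$ of $L^0$ has valuation at most $v_L(b)$. Therefore $b=z-x\Tr z$ for some $z\in\OO_Kz_0\subset\m_L$, and $x+b=(1-\Tr z)x+z$ has the required form.

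Now \eqref{eq:line} gives the asserted formula with $\chi^{-1}$ in place of $\chi$. We conclude by complex conjugation.
\end{proof}

The set $C$ does not change if $\chi$ is replaced by $\chi^{-1}$, or if its values on units are conjugated by an automorphism of $\CC$. So for every $\rho=\rho_\iota(\frac12)$ it is the set of critical elements defined in the introduction. As $\rho_\iota(\theta_L(x))=q^{d-a/2}\rho(\theta_L(x))$ for $x\in X$, Thm.~\ref{thm:B} follows.

\begin{cor}\label{cor:Q2}
Let $K=\Q_2$ and $(d,a)\neq(3,8)$. Then $C=X$, and for every $x\in X$ the real part of $\chi(x)$ has the sign $w(\rho)\eta(-1)$.
\end{cor}

\begin{proof}
Since $q=2$, any $x,x'\in X$ satisfy $x'/x\in U_L^1$. This gives $C=X$ if $d=2$. If $d=3$, then $n$ is even by hypothesis, so $v_L(x'/x-1)$ is even and $x'/x\in U_L^2$. The last assertion is clear for even $a$. For odd $a$, two numbers of modulus one with sum $\pm\sqrt2$ both have real part $\pm1/\sqrt2$.
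\end{proof}

\section{From N\'eron models to root numbers}\label{sect:neron}

Until \ref{subs:proofD} we keep the hypotheses of Thm.~\ref{thm:C}. We write $\len=\len_\p$ and $m=p^r$. Let $\zeta$ be a primitive $m$-th root of unity. Taking traces of wild inertia shows that $\zeta+\zeta^{-1}\in F$. For $m\nmid j$, the $\p$-adic valuation of $2-\zeta^j-\zeta^{-j}$ is $h_\p$ divided by a power of $p$. Hence $h_\p$ is an integer, and it has the parity of this valuation.

\subsection{A dihedral isogeny}\label{subs:isog}
Let $\Delta=\Gal(M/K)=\langle\gamma,s\rangle$, where $\gamma$ has order $m$ and $s$ is a reflection, and let $K'=M^s$. Let $Y$ and $Y'$ be the $\Z$-lattices with orthonormal bases $e,e_i$ and $e',e_i'$, for $i\in\Z/m$. We let $\Delta$ act by
\begin{align*}
\gamma e_i&=e_{i+1},& se_i&=e_{-i},& \gamma e&=e,& se&=-e,\\
\gamma e'_i&=e'_{i+1},& se'_i&=-e'_{-i},& \gamma e'&=e',& se'&=e'.
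\end{align*}
Then
\begin{equation}\label{eq:perm}
(Y\oplus Y')\otimes\Z[\tfrac12]\cong\Z[\tfrac12][\Delta]\oplus\Z[\tfrac12][\Delta/\langle\gamma\rangle].
\end{equation}
We define an equivariant map $\phi\colon Y\to Y'$ by
\[\phi(e_i)=e'_{i+1}-e'_{i-1}+e',\qquad\phi(e)=\textstyle\sum_je_j'.\]
Its transpose satisfies $\phi^{\sf T}\phi(e_i)=2e_i-e_{i+2}-e_{i-2}+\sum_je_j$ and $\phi^{\sf T}\phi(e)=me$. We have $Y\otimes F=\one\oplus\eta\oplus\bigoplus_{j=1}^{(m-1)/2}\tau_j$, where $\gamma$ has eigenvalues $\zeta^{\pm j}$ on $\tau_j$. On these summands $\phi^{\sf T}\phi$ acts as $m$, $m$, and $2-\zeta^{2j}-\zeta^{-2j}$. It follows that $\det\phi=\pm m^2$.

Let $E$ be a field of characteristic zero with a homomorphism $\Gamma_E\to\Delta$, and let $\tilde A/E$ have RM by $\OO_F$. Then $\phi$ induces an $\OO_F$-linear isogeny between the twisted powers $B=\tilde A\otimes Y$ and $B'=\tilde A\otimes Y'$. If $E$ is a local field, we put
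\[z(\tilde A/E)=\len\big(B'(E)/\phi B(E)\big)-\len B(E)[\phi].\]

\begin{lem}\label{lem:local}
We have $z(A/K)\equiv\len\Phi_L(k)+\len Q(M/L)\bmod2$.
\end{lem}

\begin{proof}
Let $\mathcal B$ and $\mathcal B'$ be the N\'eron models of $B$ and $B'$. Since $-1\in\rho_\ell(I_M)$, the groups $\mathcal B_k^0$ and $\mathcal B_k'^0$ are unipotent. Each is the product of its primary parts for the action of $\OO_F$, and a smooth connected unipotent group has as many $k$-points as its Lie algebra. Thus every graded piece of the filtration $\mathcal B^0(\OO_K)\supset\mathcal B(\m_K)\supset\mathcal B(\m_K^2)\supset\cdots$ has length $\len\Lie\mathcal B_k$. This length is the same for $B$ and $B'$, since $\Lie B\cong\Lie B'$ over $F\otimes K$. For large $j$ the logarithm identifies $\mathcal B(\m_K^j)$ with $\m_K^j\Lie\mathcal B$. Hence
\begin{equation}\label{eq:z}
z(A/K)=\len\pi_0(\mathcal B'_k)(k)-\len\pi_0(\mathcal B_k)(k)+\len(\Lie\mathcal B'/\phi\Lie\mathcal B).
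\end{equation}

By \eqref{eq:perm}, an isogeny of $2$-power degree relates $B\times B'$ to $\Res_{M/K}A_M\times\Res_{L/K}A_L$. N\'eron models commute with Weil restriction. So the first two terms of \eqref{eq:z} contribute $\len\Phi_M(k)+\len\Phi_L(k)$ modulo $2$. Here $\len\Phi_M(k)=0$, because $A$ acquires good reduction over a quadratic extension of $M$.

Let $\Lambda=\Lie\mathcal A_K$, $R=(\OO_M\otimes Y)^\Delta$, and $R'=(\OO_M\otimes Y')^\Delta$. Again by \eqref{eq:perm}, we have inclusions $\Lambda\otimes_{\OO_K}R\subset\Lie\mathcal B$ and $\Lambda\otimes_{\OO_K}R'\subset\Lie\mathcal B'$. The lengths of their cokernels add up to
\[\len Q(M/K)+\len Q(L/K)=\len Q(M/L)+(m+1)\len Q(L/K).\]
As $m+1$ is even, it remains to show that $R'/\phi R$ has even length over $\OO_K$.

Choose uniformizers $\varpi_L$ and $\varpi_M$ on which $s$ acts by $-1$. Then $R\cong\OO_{K'}\oplus\OO_K\varpi_L$ and $R'\cong\OO_{K'}\varpi_M\oplus\OO_K$. The bilinear forms induced by those of $Y$ and $Y'$ are $\Tr_{K'/K}(xy)$ on the first summands and $xy$ on the second. Both discriminants have valuation $1+v_K(\operatorname{disc}K'/K)$. So the length of $R'/\phi R$ is $v_K(\det\phi)=2v_K(m)$.
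\end{proof}

\subsection{Global notation}\label{subs:global}
Let $\mathcal M/\K$ be a Galois extension of number fields with group $\Delta$, and put $\mathcal L=\mathcal M^\gamma$ and $\K'=\mathcal M^s$. Let $\tilde A/\K$ have RM by $\OO_F$. We denote by $\rk_\p(\mathcal E)$ the $\OO_{F,\p}$-corank of the $\p^\infty$-Selmer group of $\tilde A$ over a finite extension $\mathcal E/\K$. Since $\p\nmid2$, Nekov\'a\v r's theorem \cite[Thm.~D]{Nek} states that, for totally real $\mathcal E$,
\begin{equation}\label{eq:nek}
(-1)^{\rk_\p(\mathcal E)}=\prod_vw(\iota\tilde A/\mathcal E_v),
\end{equation}
where the infinite places contribute $-1$.

We also recall from \cite[\S1]{Rap} that in characteristic zero the symmetric $\OO_F$-linear maps $\tilde A\to\tilde A^\vee$ form an invertible $\OO_F$-module $\mathfrak c$, whose positive elements are the $\OO_F$-linear polarizations, and that $\tilde A\otimes\mathfrak c\cong\tilde A^\vee$. In particular, there is an $\OO_F$-linear polarization of degree prime to $p$.

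\begin{lem}\label{lem:global}
Summing over all places of $\K$, we have
\[\sum_vz(\tilde A/\K_v)\equiv h_\p\Big(\tfrac{r(p-1)}2\rk_\p(\mathcal L)+\rk_\p(\K')+\rk_\p(\K)\Big)\bmod2.\]
\end{lem}

\begin{proof}
A polarization as above induces polarizations of $B$ and $B'$ of degree prime to $p$, under which the dual of $\phi$ corresponds to $\phi^{\sf T}$. Let $S$ be the $\p^\infty$-Selmer group of $B/\K$, let $D$ be its maximal divisible subgroup, and let $T=S/D$. Define $S'$, $D'$, $T'$ likewise for $B'$.

We apply the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} to the $\p$-primary part of $\ker\phi$, with the Kummer images as local conditions. It gives
\[\sum_vz(\tilde A/\K_v)=\big(\len\Sel^\phi-\len B(\K)[\phi]\big)-\big(\len\Sel^{\phi^{\sf T}}-\len B'(\K)[\phi^{\sf T}]\big).\]
The $\p$-part of $\Sel^\phi$ is an extension of $S[\phi]$ by the cokernel of $B(\K)[\p^\infty]\to B'(\K)[\p^\infty]$. So the two brackets are $\len S[\phi]+u$ and $\len S'[\phi^{\sf T}]-u$, where $u=\len B'(\K)_{\rm tors}-\len B(\K)_{\rm tors}$.

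The Cassels--Tate pairings on $T$ and $T'$ are perfect and skew-symmetric \cite{Fla}. The ring $\OO_F$ is self-adjoint for them, and $\phi^{\sf T}$ is adjoint to $\phi$. As $p$ is odd, $\len T$ and $\len T'$ are even. So is $\len T[\phi]-\len T'[\phi^{\sf T}]=\len T-\len T'$. Since $\phi$ and $\phi^{\sf T}$ are surjective on the divisible parts, we obtain
\[\sum_vz(\tilde A/\K_v)\equiv\len D[\phi]+\len D'[\phi^{\sf T}]=\len D[\phi^{\sf T}\phi]\bmod2.\]

The rational Tate module of $D$ is $(V\otimes Y)^\Delta$, where $V$ is that of the $\p^\infty$-Selmer group of $\tilde A/\mathcal M$. Put $\mu_\tau=\dim_{F_\p}(V\otimes_F\tau)^\Delta$. By \ref{subs:isog},
\[\len D[\phi^{\sf T}\phi]\equiv re_\p(\mu_\one+\mu_\eta)+h_\p\textstyle\sum_j\mu_{\tau_j}\bmod2.\]
Finally, $\mu_\one+\mu_\eta=\rk_\p(\mathcal L)$ and $\sum_j\mu_{\tau_j}=\rk_\p(\K')-\rk_\p(\K)$.
\end{proof}

\begin{lem}\label{lem:approx}
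There exist $\mathcal M/\K$ and $\tilde A/\K$ as in \ref{subs:global}, and a place $v_0$ of $\K$, such that:
\begin{enumerate}
\item $\mathcal M$ is totally real, $\K_{v_0}=K$, and $\mathcal M\otimes_\K K=M$;
\item $\tilde A/K$ and $A/K$ have the same representations $\rho_\iota$, and $z(\tilde A/K)=z(A/K)$;
\item every place $v\neq v_0$ that divides $p\infty$, or at which $\tilde A$ has bad reduction, splits completely in $\mathcal M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak c$ be the polarization module of $A$. Let $\mathcal H/\Q$ classify $\mathfrak c$-polarized abelian varieties with RM by $\OO_F$, together with a generator of the Lie algebra over $F$. These objects have no automorphisms, and $\mathcal H$ is a torsor under $\Res_{F/\Q}\mathbb G_m$ over the Hilbert modular stack. So it is a smooth, geometrically connected variety with a universal family $(A_P)$, see \cite{Rap}. It has a real point. Indeed, the varieties $(F\otimes\CC)/(\mathfrak a+i\mathfrak b)$, for fractional ideals $\mathfrak a$ and $\mathfrak b$, realize every polarization module and descend to $\mathbb R$.

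Let $P_0\in\mathcal H(K)$ correspond to $A$. We claim that (2) holds for $A_P$ whenever $P\in\mathcal H(K)$ is close to $P_0$. We may take $\ell$ odd and unramified in $F$. By Krasner's lemma, $A_P[\ell]\cong A[\ell]$ as $\OO_F[\Gamma_K]$-modules. Fix a prime $\lambda\mid\ell$ of $F$. As $\ell\nmid4m$, inertia acts absolutely irreducibly on $A[\lambda]$. So $A_P$ has potentially good reduction by \ref{subs:RM}. A finite inertia image injects modulo $\lambda$. Hence the $\lambda$-adic representations of $A_P$ and $A$ are isomorphic on $I_K$, and they differ by an unramified character $\nu$. Comparing determinants gives $\nu^2=1$. Schur's lemma modulo $\lambda$ gives $\nu\equiv1$, so $\nu=1$.

Next, let $\phi_P\colon B_P\to B''_P$ be the quotient by the $\p$-primary part of $\ker\phi$. Let $\omega$ be a nowhere vanishing relative top form on the family $B''$ near $P_0$. Then
\[|\OO_F/\p|^{z(A_P/K)}=\int_{B''_P(K)}|\omega|\bigg/\int_{B_P(K)}|\phi_P^*\omega|.\]
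These are fiber integrals for proper submersions of $K$-analytic manifolds, so they are locally constant in $P$. This proves the claim.

Choose a totally real field $\K_0$ with a place $u$ of completion $K$. By Moret-Bailly's theorem \cite[Thm.~1.3]{MB}, given nonempty open sets of local points of $\mathcal H$ at finitely many places of $\K_0$, there is a finite extension $\K/\K_0$, totally split at these places, and a point of $\mathcal H(\K)$ lying in the given sets. Applied to $u$ and the real places, it provides a totally real $\K$, a place $v_0\mid u$, and $\tilde A$ satisfying (2).

Let $\Sigma$ be the set of places in (3). Choose a quadratic extension $\mathcal L/\K$, split at $\Sigma$, with completion $L$ at $v_0$. Since $m$ is odd, the Grunwald--Wang theorem gives a character $\xi$ of $\Gamma_{\mathcal L}$ of order $m$ that is trivial above $\Sigma$ and equals $\chi_{\rm w}^{(m+1)/2}$ above $v_0$. The quotient of $\xi$ by its $\Gal(\mathcal L/\K)$-conjugate cuts out the desired $\mathcal M$.
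\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{subs:proofC}
We take the data of Lemma~\ref{lem:approx}. For a place $v$ of $\K$, let $w_v(\mathcal E)$ be the product of the local signs of $\tilde A/\mathcal E$ above $v$, and put
\[W_v=\big(w_v(\mathcal L)^{r(p-1)/2}\,w_v(\K')\,w_v(\K)\big)^{h_\p},\qquad z_v=z(\tilde A/\K_v).\]
By \eqref{eq:nek} and Lemma~\ref{lem:global}, $\prod_vW_v=\prod_v(-1)^{z_v}$. We check that all factors with $v\neq v_0$ are trivial.

If $v$ splits completely in $\mathcal M$, then $W_v$ is an even power of $w_v(\K)$. Moreover, $\phi$ is given over $\K_v$ by an integer matrix of determinant $\pm m^2$. By the theory of elementary divisors, $z_v$ is twice the analogous number for multiplication by $m$ on $\tilde A$.

At the other places $v\neq v_0$, the reduction is good and $v\nmid p$, so $W_v=1$. Here $z_v=\len B'(\K_v)[\p^\infty]-\len B(\K_v)[\p^\infty]$. By \eqref{eq:perm}, the inertia invariants of $B[\p^\infty]$ and $B'[\p^\infty]$ are divisible. So each length is the valuation of $\det(1-\mathrm{Frob}_v)$ on the inertia invariants of the rational $\p$-adic Tate module. This is an isogeny invariant, and $z_v=0$.

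It follows that $W_{v_0}=(-1)^{z(A/K)}$. By Prop.~\ref{prop:abelian}.(1), $w(\iota A/L)=\chi(-1)=\leg{-1}$. Over $K'$ the inertia image is cyclic of order $4$. By \cite[Thms.~4.1 and 4.6]{Mel}, the sign over $K'$ is $(-1)^{(q-1)/4}$ if $q\equiv1\bmod4$, and $-(-1)^{(q+1)/4}$ otherwise. In both cases it equals $\leg{-2}$. As $\leg{-1}^{(p-1)/2}=\leg{-1}$, we get
\[\bigg(\leg{(-1)^{r+1}2}w(\iota A/K)\bigg)^{h_\p}=(-1)^{z(A/K)},\]
and Lemma~\ref{lem:local} gives the first formula of the theorem.

We raise this formula to the residue degree $f_\p$ and multiply over $\p\mid p$. We have $\sum f_\p h_\p=2g/(p-1)$ and $\sum f_\p\len_\p(\cdot)=v_p(|\cdot|)$. If $p\equiv3\bmod4$, then $2g/(p-1)\equiv g\bmod2$, which gives the second formula. If $p\equiv1\bmod4$, then $g$ is even and $w(A/K)=1$. \qed

\subsection{Proof of Theorem~\ref{thm:D}}\label{subs:proofD}
Let $A_0/\Q_2$ be the elliptic curve $y^2=x^3-x$. It has potentially good reduction and conductor exponent $5$, so its Weil representation $\rho_0$ is irreducible. It has an action of $\Z[i]$ over $L=\Q_2(i)$, and it is isomorphic to its twist by $L$. Let $A=\Res_{L/\Q_2}(A_{0,L})$, with its natural principal polarization. The automorphism $i$ and the Galois involution $s$ of $A$ preserve this polarization, and $si=-is$. So $(1+i)s$ has square $2$ and is fixed by the Rosati involution. Thus $A$ has RM by $\Z[\sqrt2]$. Since $A$ is isogenous to $A_0^2$, each $\rho_\iota$ is isomorphic to $\rho_0$.

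Let $A'$ be the unramified quadratic twist of $A$. It has the same inertia representation, and the opposite sign because $a=5$. N\'eron models commute with unramified base change, so $\mathcal A'_E$ is the corresponding twist of $\mathcal A_E$ for every $E$. Its Lie algebra is $\sqrt5\,\Lie\mathcal A_E$, so the modules $Q(E'/E)$ agree. Its component group is the quadratic twist of $\Phi_E$, so it suffices to show that $\Phi_E$ is killed by $2$. Geometrically, $\Phi_E$ is a product of component groups of $A_0$ over fields containing $i$. Each of these is a $\Z[i]$-module of order at most $4$, hence is killed by $2$. \qed

\section{Totally real fields of arbitrary degree}\label{sect:general}

\subsection{The setup}
The results of Sections~\ref{sect:red}--\ref{sect:two} cover all semisimple representations $W_K\to\SL_2(\CC)$. Explicit Brauer induction, due to Snaith \cite{Sna}, then extends them formally to all abelian varieties. We use a quaternionic form of Symonds's version \cite{Sym}.

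Let $A/K$ be any abelian variety, and let $F\subset\End_K(A)\otimes\Q$ be a field of any degree fixed by a Rosati involution. Let $(V,N)$ be the $\iota$-component of its Weil--Deligne representation. Then $V(\frac12)$ is semisimple and symplectic \cite[1.15, 2.4]{Mel}. So $V(\frac12)=U\oplus U^*\oplus V_0$, where $V_0$ is a sum of irreducible symplectic representations. The group $W_K$ acts on $V_0$ through a finite quotient $G$, which preserves a structure of vector space over the quaternions $\mathbb H$.

Let $\mathbb P$ be the space of $\mathbb H$-lines in $V_0$. The \emph{type} of a line is the conjugacy class of the pair $(H,\phi)$, where $H\subset G$ is its stabilizer and $\phi\colon H\to\mathrm{SU}(2)$ is the action on it. Let $K_H/K$ be the extension cut out by $H$. Let $e(H,\phi)$ be the compactly supported Euler characteristic of the set of orbits of this type in $G\backslash\mathbb P$.

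\begin{prop}
Let $\delta$ be the phase of $\det(-\varphi\mid V^{I_K}/(\ker N)^{I_K})$, for a geometric Frobenius $\varphi$ of $K$. Then
\[w(\iota A/K)=\delta\cdot\det U(-1)\prod_{(H,\phi)}\big(w(\phi)\,(-1,\operatorname{disc}K_H/K)_K\big)^{e(H,\phi)},\]
where $(\cdot,\cdot)_K$ is the Hilbert symbol. Each $w(\phi)$ is given over $K_H$ by Propositions~\ref{prop:abelian} and \ref{prop:cubic} and Theorems~\ref{thm:odd} and \ref{thm:two}.
\end{prop}

\begin{proof}
By the definition of the root number of $(V,N)$ and by \eqref{eq:ind2}, it suffices to show that $V_0=\sum e(H,\phi)\Ind_H^G\phi$. The character of the right side at $h\in G$ is the integral of $x\mapsto\Tr(h\mid x)$ over $\mathbb P^h$ with respect to the Euler characteristic. Decompose $V_0$ into $h$-stable $\mathbb H$-lines. An isomorphism class of lines that occurs $\mu$ times contributes to $\mathbb P^h$ a complex or quaternionic projective space of dimension $\mu-1$, whose Euler characteristic is $\mu$. So the integral is $\Tr(h\mid V_0)$.
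\end{proof}

\end{document}
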